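\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ao}{\mathring{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\title[Pinched mean curvature flow in hyperbolic spaces]
{Mean Curvature Flow of Pinched Submanifolds in Hyperbolic Spaces via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu, Xu, Ye and Zhao that a
closed pinched submanifold of a hyperbolic space, of any codimension,
shrinks to a round point under the mean curvature flow. The pinching
estimate and the gradient estimate follow together, with a power rate,
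from one application of the weak maximum principle. No integral
estimate, blow-up analysis or classification theorem is needed.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the contraction of submanifolds of a hyperbolic
space by their mean curvature. Let $M$ be a closed connected manifold
of dimension $n\geq2$, and let $\mathbb{H}^{n+d}(c)$, $d\geq1$, be the
hyperbolic space of curvature $c<0$. Every smooth immersion
$F_0:M\rightarrow\mathbb{H}^{n+d}(c)$ determines a unique maximal
solution $F:M\times[0,T)\rightarrow\mathbb{H}^{n+d}(c)$ of
\begin{equation}\label{MCF}
\frac{\partial F}{\partial t}=H,\qquad F(\cdot,0)=F_0.
\end{equation}
Here $H$ is the trace of the second fundamental form $A$ of
$F_t=F(\cdot,t)$. We write $g$ for the induced metric,
$M_t=(M,g(t))$ and $\Ao=A-\frac1n g\otimes H$.

The study of convergence for (\ref{MCF}) began with Huisken's theorems
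on convex and pinched hypersurfaces \cite{H1,H2,H3}. In higher
codimension, quadratically pinched submanifolds were treated by
Andrews--Baker \cite{AB} in Euclidean spaces and by Baker \cite{Baker}
in spheres. The hyperbolic case is due to Liu--Xu--Ye--Zhao
\cite{LXYZ}, and Lei--Xu \cite{LX} later weakened its hypothesis for
$n\geq6$. The central step in these papers is an estimate
$|\Ao|\leq C|H|^{1-\sigma}$ at points of large curvature. It is derived
from $L^p$ bounds, a Sobolev inequality and Stampacchia iteration, and a
separate argument then bounds $\nabla H$. Following Nguyen \cite{Ng},
Baker--Nguyen \cite{BN} avoided the iteration in spheres. They obtain a
pinching estimate without a rate by combining derivative estimates, a
blow-up limit, the strong maximum principle and the classification of
hypersurfaces with $\nabla A=0$. The recent Euclidean theorem of Chow
\cite{Chow}, for $n\geq10$, also passes through blow-up limits.

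We give a direct proof of the main theorem of \cite{LXYZ}, in the
following precise form.

\begin{thrm}\label{main}
Suppose that $F_0:M^n\rightarrow\mathbb{H}^{n+d}(c)$ satisfies
\begin{equation}\label{pinch}
|A|^2\leq\begin{cases}
\frac{4}{3n}|H|^2+\frac n2c, & n=2,3,\\
\frac{1}{n-1}|H|^2+2c, & n\geq4.
\end{cases}
\end{equation}
Then $T<\infty$ and $F_t$ converges to a round point. That is, as
$t\rightarrow T$, the maps $F_t$ converge uniformly to a point $o$, and
$(2n(T-t))^{-1/2}\exp_o^{-1}\circ F_t$ converges in $C^\infty$ to a
diffeomorphism from $M$ onto the unit sphere of an $(n+1)$-dimensional
subspace of $T_o\mathbb{H}^{n+d}(c)$.
\end{thrm}

In particular, one recovers the sphere theorem of \cite{LXYZ}.

\begin{cor}
If $M$ admits an immersion satisfying (\ref{pinch}), then $M$ is
diffeomorphic to $\mathbb{S}^n$.
\end{cor}

The idea is as follows. Let $Q$ be the right side of (\ref{pinch}) minus
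the left side. To compare $|\Ao|^2$ with $Q^{1-\sigma}$ by the maximum
principle, one lacks a negative term of size $Q|\Ao|^2$ in the evolution
of $|\Ao|^2$. The evolution of $|\nabla A|^2/Q$ contains a negative
multiple of $|\nabla^2A|^2/Q$, and Simons' identity, read at a single
point, shows that this is the missing term. We therefore estimate
\[
f=|\Ao|^2+\delta\frac{|\nabla A|^2}{Q}
\]
for a small $\delta>0$. The bound $f\leq CQ^{1-\sigma}$ contains both
the pinching estimate and the gradient estimate.

\begin{remark}
Several ingredients are borrowed. The reaction estimate in Section 3 is
a rearrangement of those in \cite{AB,Baker,LXYZ}; in the form given here
it also settles the equality case of (\ref{pinch}) and the finiteness of
$T$. Dividing $|\nabla A|^2$ by a pinching quantity is a device of
Huisken--Sinestrari \cite{HS}. The closest computation to ours is in
\cite[Section 4]{BN}, where the second derivative term is used only to
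absorb a cross term. A power of $Q$ serves as a barrier in Naff's
planarity estimate \cite{Naff}. Lower bounds for the nonlinear term in
Simons' identity appear in \cite{H1,AB}, where they are used after
integration. Section 5 follows the scheme of Hamilton \cite{Ham} and
Huisken \cite{H1}. The step that appears to be new is to retain the
second derivative term and use it pointwise in the evolution of $f$.
\end{remark}

\section{Notation and basic equations}

By scaling we take $c=-1$. Put $L=\frac{\partial}{\partial t}-\Delta$.
Let $\{e_i\}_{i=1}^n$ and $\{\nu_\alpha\}_{\alpha=1}^d$ be orthonormal
tangent and normal frames, let $h_{ij}=A(e_i,e_j)$, and let $A_\alpha$
be the matrix $(\langle h_{ij},\nu_\alpha\rangle)$. At each point we
choose $\nu_1$ so that $H=|H|\nu_1$. Then $A_\alpha$ is traceless for
$\alpha>1$. Set
\[
x=|\Ao_1|^2,\qquad y=\sum_{\alpha>1}|A_\alpha|^2,\qquad
P=|A_1|^2=x+\frac1n|H|^2,
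\]
so that $|\Ao|^2=x+y$ and $|A|^2=P+y$. Set also
\[
R_1=\sum_{\alpha,\gamma}\Big(\langle A_\alpha,A_\gamma\rangle^2
+|[A_\alpha,A_\gamma]|^2\Big),\qquad
Z=|H|\sum_\alpha\tr(A_1A_\alpha^2)-R_1.
\]

We recall some standard facts from \cite{AB,Baker}, none of which
involves a pinching assumption. The Codazzi equation and Simons'
identity give
\begin{gather}
|\nabla H|^2\leq\frac{n+2}{3}|\nabla A|^2,\label{Kato}\\
\langle\Ao,\Delta A-\nabla^2H\rangle=Z-n|\Ao|^2.\label{Simons}
\end{gather}
Along the flow, $\partial_tg=-2\langle H,A\rangle$ and
\begin{align}
\nabla_t^\perp H&=\Delta H+\sum_{i,j}\langle H,h_{ij}\rangle h_{ij}-nH,\label{evH}\\
L|H|^2&=-2|\nabla H|^2+2(P-n)|H|^2,\label{evH2}\\
L|\Ao|^2&=-2|\nabla\Ao|^2+2R_1-\frac2nP|H|^2+2n|\Ao|^2,\label{evAo}\\
L|\nabla A|^2&\leq-2|\nabla^2A|^2+C(n,d)(|A|^2+1)|\nabla A|^2.\label{evDA}
\end{align}
The Bernstein estimates state that if $K\geq1$ and $|A|\leq K$ on
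$M\times[t-K^{-2},t]$, then
\begin{equation}\label{Bern}
|\nabla^mA|\leq C(m,n,d)K^{m+1}\quad\text{at time }t.
\end{equation}
Consequently, if $T<\infty$, then $|A|$ is unbounded on $M\times[0,T)$.

We estimate $R_1$ as in \cite{AB}. Put
\[
S=\sum_{\alpha>1}\langle A_1,A_\alpha\rangle^2,\qquad
N=\sum_{\alpha>1}|[A_1,A_\alpha]|^2.
\]
If $\Ao_1={\rm diag}(\mu_1,\dots,\mu_n)$ and $\alpha>1$, then
\[
\langle A_1,A_\alpha\rangle^2\leq x\sum_i(A_\alpha)_{ii}^2,\qquad
|[A_1,A_\alpha]|^2=\sum_{i\neq j}(\mu_i-\mu_j)^2(A_\alpha)_{ij}^2.
\]
Since $(\mu_i-\mu_j)^2\leq2x$, it follows that
\begin{equation}\label{SN}
S\leq xy,\qquad S+N\leq2xy.
\end{equation}
By the inequality of Li--Li \cite[Theorem 1]{LL}, any finite family of
symmetric matrices $B_\alpha$ satisfies
\[
\sum_{\alpha,\gamma}\Big(\langle B_\alpha,B_\gamma\rangle^2
+|[B_\alpha,B_\gamma]|^2\Big)\leq\frac32\Big(\sum_\alpha|B_\alpha|^2\Big)^2.
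\]
Applying this to $A_2,\dots,A_d$, we get
\begin{equation}\label{R1}
R_1\leq P^2+2S+2N+\frac32y^2.
\end{equation}

Below, $C$ denotes a constant that may depend on the solution, but not
on the point or the time.

\section{Preservation of the pinching condition}

Define
\[
k=\max\{3,n-1\},\qquad b=\frac1{nk},\qquad\beta=\frac{2n}{k+1},\qquad
Q=b|H|^2-|\Ao|^2-\beta.
\]
In every dimension, (\ref{pinch}) is the condition $Q\geq0$.

\begin{lem}\label{preserve}
If $Q\geq0$ at $t=0$, then $Q>0$ for $t>0$, and
\begin{align}
LQ&\geq\frac29|\nabla A|^2+2PQ,\label{LQ}\\
L|\Ao|^2&\leq-\frac29|\nabla A|^2+2(P+n)|\Ao|^2.\label{LAo}
\end{align}
\end{lem}

\begin{proof}
By (\ref{SN}), (\ref{R1}) and $3b\leq\frac1n$,
\[
R_1-\frac1nP|H|^2\leq P|\Ao|^2+y\Big(3x+\frac32y-\frac1n|H|^2\Big)
\leq P|\Ao|^2-3y(Q+\beta).
\]
Hence (\ref{evAo}) gives
\begin{equation}\label{LAo0}
L|\Ao|^2\leq-2|\nabla\Ao|^2+2(P+n)|\Ao|^2-6y(Q+\beta).
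\end{equation}
By (\ref{Kato}),
\begin{equation}\label{grad}
|\nabla\Ao|^2-b|\nabla H|^2\geq|\nabla A|^2-\frac4{3n}|\nabla H|^2
\geq\frac19|\nabla A|^2.
\end{equation}
Combining these two inequalities with (\ref{evH2}), we obtain
\[
LQ\geq\frac29|\nabla A|^2+2(P+3y)(Q+\beta)-2n\big(b|H|^2+|\Ao|^2\big).
\]
Now $P+3y\geq|\Ao|^2+\frac1n|H|^2$, and the constants satisfy
$\frac\beta n-nb=(n-\beta)b$. Thus
\[
\beta(P+3y)-n\big(b|H|^2+|\Ao|^2\big)\geq(n-\beta)(Q+\beta),
\]
and so
\[
LQ\geq\frac29|\nabla A|^2+2(P+3y+n-\beta)Q+2\beta(n-\beta).
\]
We have not yet used the sign of $Q$. The coefficient of $Q$ is bounded
on compact time intervals and $0<\beta<n$, so the maximum principle
gives $Q\geq0$. This proves (\ref{LQ}). It also gives
$LQ\geq2\beta(n-\beta)$, whence $Q\geq2\beta(n-\beta)t$. Finally,
(\ref{LAo}) follows from (\ref{LAo0}) and (\ref{grad}).
\end{proof}

After moving the initial time forward, we may assume that
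$Q\geq\epsilon|H|^2$ at $t=0$ for some $\epsilon\in(0,1)$. This
inequality persists, because
$L(Q-\epsilon|H|^2)\geq2P(Q-\epsilon|H|^2)$ by (\ref{evH2}) and
(\ref{LQ}). Since $|H|^2\geq\beta/b\geq1$, we have on $M\times[0,T)$
\begin{equation}\label{comp}
\epsilon\leq\epsilon|H|^2\leq Q\leq P\leq|A|^2\leq|H|^2.
\end{equation}
In particular $LQ\geq2Q^2$. Comparison with the equation $q'=2q^2$,
starting at any time $t$, shows that
\begin{equation}\label{finite}
T<\infty\qquad\text{and}\qquad\min_{M_t}Q\leq\frac1{2(T-t)}.
\end{equation}

\section{Pinching of $\Ao$ and a gradient estimate}

The following theorem is the main step of the proof.

\begin{thrm}\label{key}
There are constants $C>0$ and $\sigma\in(0,1)$ such that
\begin{equation}\label{keyest}
|\Ao|\leq C|H|^{1-\sigma},\qquad|\nabla A|\leq C|H|^{2-\sigma}
\qquad\text{on }M\times[0,T).
\end{equation}
\end{thrm}

We first show that $\nabla^2A$ controls $\Ao$. This does not involve the
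flow.

\begin{prop}\label{Hess}
At any point where $Q>0$,
\[
(Q-n)|\Ao|^2\leq18n\frac{|\nabla^2A|^2}{Q}.
\]
\end{prop}

\begin{proof}
Let $\lambda$ be the least eigenvalue of $A_1$. The Cauchy--Schwarz
inequality for the other eigenvalues gives
$(n-1)P\geq(|H|-\lambda)^2\geq|H|^2-2|H|\lambda$. Therefore
\[
2|H|\lambda\geq\frac1n|H|^2-(n-1)x\geq k(b|H|^2-x)\geq3(Q+y).
\]
Put $m_\alpha=\langle A_1,A_\alpha\rangle/|H|$. Since $\tr A_1=|H|$ and
$|A_\alpha-m_\alpha I|\geq|\Ao_\alpha|$, we have for every $\alpha\geq1$
\[
|H|\tr(A_1A_\alpha^2)-\langle A_1,A_\alpha\rangle^2
=|H|\tr\big(A_1(A_\alpha-m_\alpha I)^2\big)
\geq\frac32(Q+y)|\Ao_\alpha|^2.
\]
The left sides add up to $Z+R_1-P^2-S$. By (\ref{R1}) and $S\leq xy$,
\begin{equation}\label{ZN}
Z+2N\geq\frac32(Q+y)|\Ao|^2-xy-\frac32y^2\geq\frac32Q|\Ao|^2.
\end{equation}

Next we bound $Z$ and $N$ from above. Both $|\Delta A|$ and
$|\nabla^2H|$ are at most $\sqrt n|\nabla^2A|$, so (\ref{Simons}) gives
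\[
Z\leq n|\Ao|^2+2\sqrt n|\Ao||\nabla^2A|.
\]
By the Ricci equation, the $\nu_\alpha$-component of
$\nabla_i\nabla_jH-\nabla_j\nabla_iH$ is, up to sign,
$|H|[A_1,A_\alpha]_{ij}$. Hence $|H|\sqrt N\leq2\sqrt n|\nabla^2A|$.
On the other hand, $\sqrt N\leq|\Ao|^2\leq|H||\Ao|$ by (\ref{SN}) and
$Q>0$. Multiplying these inequalities, we get
\[
N\leq2\sqrt n|\Ao||\nabla^2A|.
\]
Now (\ref{ZN}) yields
\[
\Big(\frac32Q-n\Big)|\Ao|^2\leq6\sqrt n|\Ao||\nabla^2A|
\leq\frac12Q|\Ao|^2+18n\frac{|\nabla^2A|^2}{Q}.\qedhere
\]
\end{proof}

\begin{lem}\label{quot}
There are constants $C_1\geq1$ and $\theta\in(0,1)$ such that
$w=|\nabla A|^2/Q$ satisfies
\[
Lw\leq C_1|\nabla A|^2-\theta(Q-n)|\Ao|^2.
\]
\end{lem}

\begin{proof}
Set $X=Q^{-1}\nabla Q\otimes\nabla A$. The quotient rule reads
\[
Lw=\frac{L|\nabla A|^2}{Q}-\frac wQ LQ
+\frac4Q\langle\nabla^2A,X\rangle-\frac2Q|X|^2.
\]
By (\ref{evDA}), (\ref{LQ}) and (\ref{comp}), it follows that
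\begin{equation}\label{Lw}
Lw\leq C_1|\nabla A|^2-\Big(\frac2Q|\nabla^2A-X|^2+\frac29w^2\Big).
\end{equation}
Since $Q+\beta$ is a quadratic form in $A$, we have
$|\nabla Q|^2\leq C|A|^2|\nabla A|^2\leq CQ|\nabla A|^2$. Thus
$|X|^2\leq CQw^2$, and
\[
\frac{|\nabla^2A|^2}{Q}\leq\frac2Q|\nabla^2A-X|^2+\frac2Q|X|^2
\leq C\Big(\frac2Q|\nabla^2A-X|^2+\frac29w^2\Big).
\]
Insert this in (\ref{Lw}) and apply Proposition \ref{Hess}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $\delta=\frac1{9C_1}$, $\sigma=\frac12\delta\theta\epsilon$ and
$f=|\Ao|^2+\delta w$. By (\ref{LAo}) and Lemma \ref{quot},
\begin{align*}
Lf&\leq(2P+3n)|\Ao|^2-\delta\theta Q|\Ao|^2-\frac19Qw\\
&\leq(2P+3n-\delta\theta Q)f\\
&\leq\big(2(1-\sigma)P+3n\big)f,
\end{align*}
where we used $\delta^2\theta\leq\frac19$ and then $Q\geq\epsilon P$.
The function $s\mapsto s^{1-\sigma}$ is concave, so (\ref{LQ}) gives
\[
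LQ^{1-\sigma}\geq(1-\sigma)Q^{-\sigma}LQ\geq2(1-\sigma)PQ^{1-\sigma}.
\]
Choose $C_2>0$ so that $u=f-C_2e^{3nt}Q^{1-\sigma}$ is nonpositive at
$t=0$. Since $Lu\leq(2(1-\sigma)P+3n)u$, the maximum principle gives
$u\leq0$ on $M\times[0,T)$. As $T<\infty$ and $Q\leq|H|^2$, this proves
(\ref{keyest}).
\end{proof}

\section{Convergence to a round point}

The passage from (\ref{keyest}) to convergence is classical, and we
include it for completeness. Put $\rho=\sqrt{2n(T-t)}$. Then
$\rho'=-n/\rho$, and
\begin{equation}\label{int}
\int_t^T\rho^{a-2}\,dt=\frac{\rho^a}{na}\qquad\text{for }a>0.
\end{equation}
Throughout this section $t$ is close to $T$.

\begin{lem}\label{asym}
Let $\eta=\sigma/2$ and $\sigma_m=2^{1-m}\sigma$. Then
$\diam M_t\leq C\rho$ and
\[
\rho|H|=n+O(\rho^\eta),\qquad\rho|\Ao|=O(\rho^\sigma),\qquad
\rho^{m+1}|\nabla^mA|=O(\rho^{\sigma_m})\quad(m\geq1).
\]
\end{lem}

\begin{proof}
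Let $\Lambda=\max_{M_t}|H|$, attained at $p$. Since $|H|$ is unbounded
on $M\times[0,T)$ and $L|H|^2\leq2|H|^4$, comparison with $q'=2q^2$
gives $\Lambda^2\geq\frac1{2(T-t)}$.

On the ball of radius $4\pi n/\Lambda$ about $p$ in $M_t$, Theorem
\ref{key} gives $|H|=\Lambda+O(\Lambda^{1-\sigma})$ and
$|\Ao|=O(\Lambda^{1-\sigma})$. By the Gauss equation, the sectional
curvatures on this ball are at least $(\Lambda/2n)^2$. The Bonnet--Myers
argument shows that minimizing geodesics from $p$ have length at most
$2\pi n/\Lambda$, so the ball is all of $M$. In particular
$|H|\geq\Lambda/2$ everywhere, and (\ref{comp}) and (\ref{finite}) give
$\Lambda\leq C/\rho$. We conclude that
\[
C^{-1}\leq\rho|H|\leq C,\qquad\diam M_t\leq C\rho.
\]

The estimates for $\Ao$ and $\nabla A$ now follow from Theorem
\ref{key}, while (\ref{Bern}) gives $\rho^{m+1}|\nabla^mA|\leq C_m$ for
all $m$. Any normal-valued tensor $B$ on $M_t$ satisfies
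\[
\sup|\nabla B|^2\leq C(n)\sup|B|\,\sup|\nabla^2B|,
\]
by Taylor's formula along geodesics in a parallel frame. Taking
$B=\nabla^{m-1}A$, we obtain the estimates for $m\geq2$ by induction.

Finally, (\ref{evH}) now gives
$\partial_t|H|^{-2}=-\frac2n+O(\rho^\eta)$. Integrating from $t$ to $T$,
where $|H|^{-2}$ tends to zero, we get
$|H|^{-2}=n^{-2}\rho^2(1+O(\rho^\eta))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We know that $T<\infty$. The speed $|H|\leq C/\rho$ is integrable in
time and $\diam M_t\rightarrow0$, so $F_t$ converges uniformly to a
point $o$.

The metrics $\tilde g=\rho^{-2}g$ satisfy
$\partial_t\tilde g=2\rho^{-2}(n\rho^{-2}g-\langle H,A\rangle)$. By
Lemma \ref{asym},
\[
|\partial_t\tilde g|_{\tilde g}=O(\rho^{\eta-2}),\qquad
|\nabla^m\partial_t\tilde g|_{\tilde g}=O(\rho^{\sigma_m-2})\quad(m\geq1).
\]
Thus $\sup_M|\nabla^m\partial_t\tilde g|_{\tilde g}$ is integrable in
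time for every $m\geq0$. A family of metrics on a closed manifold with
this property converges in $C^\infty$ to a metric
\cite[Appendix A]{Br}. Call the limit $\tilde g_T$.

Realize $\mathbb{H}^{n+d}(-1)$ as a sheet of the hyperboloid
$\langle z,z\rangle=-1$ in Minkowski space, and regard $F$ and $H$ as
vector-valued maps. Error terms are measured in a fixed Euclidean norm,
which is comparable to the hyperbolic norm on tangent vectors near $o$.
By (\ref{evH}) and Lemma \ref{asym},
\[
\partial_tH=\nabla_t^\perp H-\sum_i\langle H,\nabla_iH\rangle\, dF(e_i)+|H|^2F
=n\rho^{-2}H+O(\rho^{\eta-3}).
\]
Hence $\partial_t(\rho H)=O(\rho^{\eta-2})$. By (\ref{int}), there is a
continuous vector-valued map $\Phi$ on $M$ with
$\rho H=-n\Phi+O(\rho^\eta)$. Integrating once more,
\[
\tilde F:=\frac{F-o}{\rho}=-\frac1\rho\int_t^TH\,dt=\Phi+O(\rho^\eta).
\]

Differentiate the Gauss formula $\nabla^2F=A+g\otimes F$ repeatedly,
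using the Weingarten formula and $|\nabla^mA|\leq C_m\rho^{-m-1}$. This
gives $|\nabla^mF|\leq C_m\rho^{1-m}$, that is,
$|\nabla^m\tilde F|_{\tilde g}\leq C_m$, for all $m\geq1$. Since
$\tilde g$ converges smoothly, $\tilde F$ is bounded in every $C^m$, and
therefore $\tilde F\rightarrow\Phi$ in $C^\infty$.

The map $\Phi$ induces the metric $\tilde g_T$. From
$\langle H,F\rangle=0$ and $\rho|H|\rightarrow n$, we see that it takes
values in the unit sphere of $o^\perp=T_o\mathbb{H}^{n+d}(-1)$. Passing
to the limit in
\[
\nabla^2\tilde F=\rho^{-1}\Ao+\tilde g\otimes\Big(\frac{\rho H}n+\rho F\Big),
\qquad|\rho^{-1}\Ao|_{\tilde g}=\rho|\Ao|\rightarrow0,
\]
we find $\nabla^2\Phi=-\tilde g_T\otimes\Phi$. So the
$(n+1)$-dimensional space $V=\mathbb{R}\Phi\oplus d\Phi(TM)$ is the same
at all points of $M$, and $\Phi$ is a local isometry into the unit
sphere of $V$. As $M$ is closed, $\Phi$ is a covering map, and as
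$n\geq2$, it is a diffeomorphism.

It remains to pass to normal coordinates. Let $\Pi$ be the orthogonal
projection onto $o^\perp$. Then $\exp_o^{-1}z=\psi(|\Pi z|^2)\Pi z$,
where $\psi(s)={\rm arsinh}(\sqrt s)/\sqrt s$ is smooth and $\psi(0)=1$.
Hence
\[
\rho^{-1}\exp_o^{-1}\circ F_t=\psi\big(\rho^2|\Pi\tilde F|^2\big)\,\Pi\tilde F
\rightarrow\Phi\quad\text{in }C^\infty.\qedhere
\]
\end{proof}

\begin{remark}
In \cite{LXYZ} the submanifolds are rescaled so that their area stays
fixed. Since $\rho^{-n}{\rm Vol}(M_t)\rightarrow{\rm Vol}(\mathbb{S}^n)$,
that rescaling differs from ours by a factor with a positive limit. It
therefore also converges smoothly to a round sphere.
\end{remark}

\end{document}
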